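\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\title{The consistency strength of projective\\ uniformization for sets with large sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\eop}{\hfill$\square$\bigskip}

\begin{document}
\maketitle

This note concerns the following statements. Pointclasses are boldface, and $A_x=\{y:(x,y)\in A\}$.

\begin{itemize}
\item[$(R)$] All projective sets of reals are Lebesgue measurable and have the Baire property.
\item[$(U_m)$] For each $\Pi^1_m$ set $A\subseteq 2^\omega\times2^\omega$ there is a projective function $F$ such that $F(x)\in A_x$ whenever $A_x$ is nonempty.
\item[$(L_m)$] For each $\Pi^1_m$ set $A\subseteq 2^\omega\times2^\omega$ there is a projective function $F$ such that $F(x)\in A_x$ whenever $A_x$ has measure one.
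\end{itemize}

We write $(U)$ and $(L)$ for the conjunctions over all $m$. Thus $(L)$ says just that every projective set whose sections all have measure one has a projective uniformization. For Borel sets the analogue of $(L)$ is a theorem of ZFC \cite[18.7]{Ke}, while the analogue of $(U)$ is false.

Woodin's question \cite{Wo} whether $(R)+(U)$ implies Projective Determinacy was answered negatively by Steel (see \cite{Do}). The exact strength is known \cite[Theorem 9.1]{Sch02}:

\begin{thm}[Woodin, Steel; Hauser, Schindler]\label{old}
$(R)+(U)$ is equiconsistent with the following statement $(S)$: there are $\kappa_0<\kappa_1<\cdots$, with supremum $\lambda$, such that for all $k<\omega$ and $X\subseteq\lambda$ there is an elementary $\pi\colon V\to M$ with $M$ transitive, $\crit(\pi)=\kappa_k$ and $X\in M$.
\end{thm}

The lower bound rests on the main theorem of \cite{Sch97} and \cite{HS}: under $(R)+(U)$, the core model $K$ has infinitely many strong cardinals when cut off at $\omega_1$. The proof in \cite{Sch97} uses Skolem functions for arbitrary projective formulae to build a model of generic absoluteness, to which Hauser's theorem \cite{Ha} applies. We show that it suffices to uniformize sets with sections of measure one, and we obtain the optimal bound at each level.

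\begin{thm}\label{main}
Suppose that there is no inner model with a Woodin cardinal and that $(R)$ holds. If $n\geq1$ and $(L_{n+2})$ holds, then $K|\omega_1$ has at least $n$ strong cardinals. In particular, if $(L)$ holds then $K|\omega_1$ has infinitely many strong cardinals.
\end{thm}

\begin{thm}\label{equi}
{\rm (a)} For each $n\geq 1$ the following are equiconsistent over {\rm ZFC}:
\begin{itemize}
\item[{\rm (i)}] $(R)+(L_{n+2})$;
\item[{\rm (ii)}] $(R)+(U_{n+2})$;
\item[{\rm (iii)}] there is an inaccessible $\Omega$ such that $V_\Omega$ has $n$ strong cardinals.
\end{itemize}
{\rm (b)} $(R)+(L)$ is equiconsistent with $(S)$, and hence with $(R)+(U)$.
\end{thm}

We shall contradict weak covering in an inner model $P$. The difficulty is to make $P$ compute $K$ correctly without Skolem functions. Simply putting $K|\omega_1$ into $P$ is not obviously enough, since by a result of Jensen a countable mouse can out-iterate $K|\omega_1$ (see \cite{SS}). We show instead that the particular witnesses needed in the inductive definition of $K$ can be chosen projectively with no uniformization hypothesis.

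Several ingredients are borrowed. Building inner models from comeager forcing relations is Woodin's method \cite{Wo}, and our last step is a relative of his lemma on random reals in Cohen extensions. Using comparison of mice to uniformize goes back to Steel's solution. The complexity count in Claim \ref{count} follows \cite{Ha} and \cite{HS}. Case 1 and Claim \ref{proj} reprove, in boldface form and under $(R)$, the theorem of \cite{HS} that $K|\omega_1$ is projective if it has finitely many strong cardinals. The implication from (ii) to (iii) can also be extracted from \cite{Wo} and \cite{Ha}.

\bigskip
We fix some terminology. A subset of $HC$ is projective if the set of reals coding its members is. Premice are $1$-small Mitchell--Steel premice, and $M|\alpha$ is the initial segment of height $\alpha$ with its top extender removed. A cardinal $\kappa$ is \emph{strong} in a passive premouse $M$ if for every ordinal $\xi\in M$ there is a total extender $E\in M$ with critical point $\kappa$ such that $\Ult(M,E)$ is wellfounded, $i_E(\kappa)>\xi$, and $M|\xi\in\Ult(M,E)$. We call $M$ \emph{small} if it is passive, satisfies $\mathrm{ZFC}^-$, has a largest cardinal, and has no Woodin cardinal. We say that $M$ \emph{extends} $X$ if $X=M|\alpha$ for a cardinal $\alpha$ of $M$.

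The following facts hold if there is no inner model with a Woodin cardinal. We use them in $V$ and in inner models of $V$. Fact (F1) is from \cite[Theorem 1.1]{JS}. Facts (F2)--(F4) are from \cite[\S\S3--6]{St96} and \cite{St10}; for (F3) see in particular \cite[6.4, 6.9, 6.11, 6.14]{St96} and \cite[\S\S2--3]{SS}. The measurable cardinal assumed in \cite{St96} is removed from this theory in \cite{JS}.

\begin{itemize}
\item[(F1)] $K$ is unchanged by set forcing, $K|\omega_1$ is definable over $J_{\omega_1}(\mathbb R)$, and $\gamma^{+K}=\gamma^+$ for every singular cardinal $\gamma$.

\item[(F2)] Iterability of countable small premice, and of phalanxes $(N,M,\alpha)$ of such premice, is $\Pi^1_2$ in the codes. The strategy chooses the unique cofinal wellfounded branch. Failure of iterability reflects to countable elementary substructures. Countably many countable iterable small premice can be compared simultaneously in countably many steps, and the Dodd--Jensen lemma applies to them.

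\item[(F3)] Let $\alpha$ be an infinite cardinal of $K$, let $W$ be a soundness witness for $K|\alpha$, and let $M$ be small and extend $K|\alpha$. The following are equivalent and independent of $W$. If they hold, $M$ is called \emph{$\alpha$-strong}.
\begin{itemize}
\item[(a)] The phalanx $(W,M,\alpha)$ is iterable.
\item[(b)] There is a finite stack of normal trees on $W$, all of whose extenders have index above $\alpha$, and an elementary embedding of $M$ into an initial segment of its last model which is the identity on $\alpha$.
\item[(c)] $(N,M,\alpha)$ is iterable for every small $N$ which extends $K|\alpha$ and is $\gamma$-strong for all infinite $K$-cardinals $\gamma<\alpha$.
\end{itemize}
If they hold, then in the comparison of $(W,M,\alpha)$ with $W$ the last model on the phalanx side lies above $M$, its branch does not drop, and it is an initial segment of the other last model.

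If they fail, then for all large successor cardinals $\theta$ of $W$ there is a countable $s\subseteq W|\theta$ such that $(N,M,\alpha)$ is not iterable whenever $N$ is the collapse of an elementary substructure of $W|\theta$ containing $s\cup(\alpha+1)$.

Finally, $K|\alpha^{+K}$ is the union of the $M|\alpha^{+M}$ for $\alpha$-strong $M$. Being $\omega$-strong just means being iterable.

\item[(F4)] Let $W$ be a soundness witness for $K|\alpha$. If $E,E'$ are extenders of countable length over $W$ with iterable ultrapowers, then the comparison of these ultrapowers ends in a common model without drops. The two resulting embeddings of $W$ agree on $K|\alpha$, because they fix a thick class.
\end{itemize}

We also use two standard consequences of the initial segment condition. First, the extenders used on the two sides of a comparison are incompatible. Second:

\begin{itemize}
\item[(F5)] If $\lambda>\kappa^{+M}$ is a cardinal of $M$, and the sequence of $M$ has an extender with critical point $\kappa$ and index above $\lambda$, then it has extenders with critical point $\kappa$ indexed cofinally below $\lambda$. In particular, $\kappa$ is strong in $M|\lambda$ if $\lambda$ is a limit cardinal of $M$.
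\end{itemize}

Measurability will be used only through the following consequence of it, due to Shelah \cite{Sh} (see also \cite{Ra}).

\begin{itemize}
\item[$(*)$] Every projective set of reals with a projective wellordering is countable.
\end{itemize}

\bigskip
\noindent{\sc Proof of Theorem \ref{main}.}
Put $\Omega=\omega_1^V$. Changing the meaning of $n$, suppose that $K|\Omega$ has exactly $n<\omega$ strong cardinals $\kappa_0<\cdots<\kappa_{n-1}$. It suffices to refute $(L_{n+3})$. Put
\[
\eta_0=\omega,\qquad \eta_{k+1}=\kappa_k^{+K},\qquad \eta=\eta_n .
\]
Fix a soundness witness $W$ for $K|\Omega$. A cardinal which is strong up to a strong cardinal is strong, so the strong cardinals of $K|\kappa_k$ are $\kappa_0,\ldots,\kappa_{k-1}$.

\begin{claim}\label{count}
{\rm (i)} Let $\alpha<\beta<\Omega$ be infinite cardinals of $K$, where $\beta$ is a limit cardinal and all strong cardinals of $K|\beta$ are below $\alpha$. Then a small premouse extending $K|\beta$ is $\beta$-strong if and only if it is $\alpha$-strong.

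{\rm (ii)} The set of countable $\eta$-strong premice is $\Pi^1_{n+2}$ in the codes.
\end{claim}

\pf (i) One direction is clear from (F3)(b). By (F5), no extender in a tree on $(W,M,\beta)$ has critical point in $[\alpha,\beta)$. Such a tree is therefore a tree on $(W,M,\alpha)$, which gives the other direction.

(ii) We show by induction on $k\leq n$ that being $\eta_k$-strong is $\Pi^1_{k+2}$ in a code for $K|\eta$. For $k=0$ this is (F2). By (F3) and (i), a countable small $M$ extending $K|\eta_{k+1}$ is $\eta_{k+1}$-strong if and only if $(N,M,\eta_{k+1})$ is iterable for every countable $\eta_k$-strong $N$ extending $K|\eta_{k+1}$. This condition is $\Pi^1_{k+3}$. \eop

\noindent{\it Case 1.} $\Omega=\mu^{+K}$ for a cardinal $\mu$ of $K$.

\bigskip
If $\kappa<\mu$ is the critical point of extenders indexed cofinally in $\Omega$, then $\kappa$ is strong in $K|\Omega$. As $\mu$ is countable, there is a limit ordinal $\xi\in(\mu,\Omega)$ such that $K|\Omega$ has the following property:

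\begin{itemize}
\item[(1)] no extender on the sequence with index at least $\xi$ has critical point in $[\eta,\mu)$.
\end{itemize}

Let $\mathcal C$ be the set of countable $\eta$-strong $M$ which satisfy (1), have largest cardinal $\mu$, and agree with $K$ below $\xi+\omega$. By Claim \ref{count}, $\mathcal C$ is projective. It contains every sufficiently long countable $K|\zeta\prec K|\Omega$. We show that each $M\in\mathcal C$ is of the form $K|\zeta$.

Compare $(W,M,\eta)$ with $W$. All extenders used have index above $\xi$. Suppose that the phalanx side moves. Let $E$ be the first extender used on that side, let $\lambda$ be its index, and let $H$ be the first extender on the main branch. By (F3), $H$ is applied to $M$ without a drop. Since $\mu$ is the largest cardinal of $M$, this gives $\eta\leq\crit(H)<\mu$. By (1), $H\neq E$. Hence $H$ comes from a later model, which agrees with $M$ below $\lambda$ and has $\lambda$ as a cardinal. By (F5), $M$ has extenders with critical point $\crit(H)$ indexed cofinally below $\lambda$. This contradicts (1).

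So $M$ itself is an initial segment of the last model on the $W$-side. That model agrees with $K$ below its successor of $\mu$, and hence $M=K|\zeta$ for some $\zeta$.

It follows that $\mathcal P(\mu)\cap K$ and its order of construction are projective. Since this set is uncountable and $\mu$ is countable, $(*)$ fails. So Case 1 cannot occur.

\bigskip
\noindent{\it Case 2.} $\Omega$ is inaccessible in $K$.

\bigskip
Let $D=\{\beta<\Omega:K|\beta\prec K|\Omega\}$. This is a club of limit cardinals of $K$, and for $\beta\in D$ the strong cardinals of $K|\beta$ are exactly the $\kappa_k$.

For a countable passive premouse $X$, let $\mathcal S(X)$ be the set of countable $\eta$-strong premice extending $X$. By Claim \ref{count},
\begin{itemize}
\item[(2)] for $\beta\in D$, $\mathcal S(K|\beta)$ is the set of countable $\beta$-strong premice.
\end{itemize}

By an \emph{iteration map} we mean the embedding along the main branch of a countable normal tree, where this branch does not drop. If $i$ is such a map and $\kappa=\crit(i)$, let $E_i$ be the $(\kappa,i(\kappa))$-extender derived from $i$. Let $\mathcal G(X)$ be the set of $N\in\mathcal S(X)$ with the following property:
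\begin{quote}
$\Ult(N',E_i)$ is iterable for every $N'\in\mathcal S(X)$ and every iteration map $i$ of $N$ with $\crit(i)\in X$.
\end{quote}
The relation $N\in\mathcal G(X)$ is projective.

\begin{claim}\label{hull}
Let $\beta\in D$, and let $\theta>\beta$ be a successor cardinal of $W$. If $N$ is countable and transitive, and $\sigma\colon N\to W|\theta$ is elementary and the identity on $\beta+1$, then $N\in\mathcal G(K|\beta)$.
\end{claim}

\pf By (F3)(b), $N\in\mathcal S(K|\beta)$. Let $i\colon N\to N^*$ be an iteration map with $\kappa=\crit(i)<\beta$. Copying its tree to $W$ gives maps $j\colon W\to W^*$ and $\tau\colon N^*\to j(W|\theta)$ with $\tau\circ i=j\circ\sigma$. So $j$ agrees with $\tau\circ i$ on $K|\beta$.

Let $N'\in\mathcal S(K|\beta)$. By (2), there are a stack on $W$ and an embedding $\pi$ of $N'$ as in (F3)(b), with $\alpha=\beta$. Copy this stack to $W^*$ using $j$. Its extenders have index above $\beta$, so the last copy map $j'$ agrees with $j$ on $K|\beta$. Thus $e=j'\circ\pi$ embeds $N'$ elementarily into an iterable premouse, and $e(Y)=\tau(i(Y))$ for all $Y\subseteq[\kappa]^{<\omega}$ in $N'$. By \L o\'s's theorem,
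\[
[a,h]\mapsto e(h)(\tau(a))
\]
embeds $\Ult(N',E_i)$ elementarily into the same premouse. Hence $\Ult(N',E_i)$ is iterable. \eop

\begin{claim}\label{unique}
Let $\beta\in D$ and $N,N'\in\mathcal G(K|\beta)$. Let $i\colon N\to N^*$ and $i'\colon N'\to N^*$ be iteration maps with the same critical point $\kappa_k$, and suppose that $i(\kappa_k)=i'(\kappa_k)$. Then $E_i=E_{i'}$.
\end{claim}

\pf Put $\kappa=\kappa_k$ and $\lambda=i(\kappa)$. Let
\[
e\colon W\to W_0=\Ult(W,E_i),\qquad e'\colon W\to W_1=\Ult(W,E_{i'}).
\]
Both ultrapowers are iterable. Indeed, a failure would reflect to the ultrapower of a countable hull of a level of $W$ containing $\beta+1$, and such a hull collapses to a member of $\mathcal S(K|\beta)$. The maps $e,e'$ agree with $i,i'$ respectively on $\mathcal P(\kappa)\cap K$. So $W_0|\lambda=N^*|\lambda=W_1|\lambda$.

Let $l,l'$ be the embeddings of $W_0,W_1$ into the last model of their comparison. By (F4), $l\circ e$ and $l'\circ e'$ agree on $K|\beta$.

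Suppose that $\nu=\min(\crit(l),\crit(l'))<\lambda$. All extenders used have index above $\lambda$, so by (F5) $\nu$ is strong in $W_0|\lambda=e(K|\kappa)$. Hence $\nu\in\{\kappa_0,\ldots,\kappa_{k-1}\}$. For $Y\subseteq\nu$ in $K$ we then have
\[
l(Y)=l(e(Y))=l'(e'(Y))=l'(Y).
\]
So the first extenders on the two main branches are compatible, which is impossible.

Thus $l$ and $l'$ are the identity on $\lambda$. For $Y\subseteq\kappa$ in $K$ we get $i(Y)=l(e(Y))\cap\lambda=l'(e'(Y))\cap\lambda=i'(Y)$. \eop

If $g\colon\omega\to X$ is onto a countable premouse, let $x_g$ be the real coding the atomic diagram of $X$ pulled back along $g$. Both $X$ and $g$ can be recovered from $x_g$.

\begin{claim}\label{select}
There is a projective function $f$ with the following property. Let $\beta\in D$, let $g\colon\omega\to K|\beta$ be onto, and let $w$ code a pair $(M,\alpha)$. Suppose that $\alpha<\beta$ is an infinite cardinal of $K$, and that $M$ is a countable small premouse which extends $K|\alpha$ but is not $\alpha$-strong. Then $f(x_g,w)$ codes a $\beta$-strong $N$ such that $(N,M,\alpha)$ is not iterable.
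\end{claim}

\pf Consider pairs $(N,a)$, where $N$ is countable, small and iterable, and $a\in N$. Put $(N,a)\leq(N',a')$ if either $N$ is strictly below $N'$ in the mouse order, or their comparison ends in a common model, with maps $i,i'$, and $i(a)\leq i'(a')$ in the canonical order of that model. This relation is projective. By the Dodd--Jensen lemma it is a prewellordering, and any other common iterate gives the same answer. Let $|N,a|$ denote the rank of $(N,a)$.

Let $g\colon\omega\to X$ be onto a passive premouse, and let $N$ be a countable small premouse extending $X$. Call a surjection $\nu\colon\omega\to N$ \emph{admissible} if
\begin{itemize}
\item $\nu(2m)=g(m)$ for all $m$, and $\nu(1)$ is the height of $X$;
\item $\nu(t(\varphi,\vec m))$ is a witness to $\exists v\,\varphi(v,\nu(\vec m))$ whenever this is true in $N$.
\end{itemize}
Here $t$ is a fixed recursive injection into $\{3,7,11,\ldots\}$ with $t(\varphi,\vec m)>\max\vec m$. Admissible surjections clearly exist. An \emph{admissible code} is the elementary diagram $c\in2^\omega$ of some $N=N_c$, pulled back along an admissible $\nu=\nu_c$.

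By (F2) there is a $\Pi^1_1$ relation $H$ such that $\exists u\,H(c,w,u)$ expresses that $(N_c,M,\alpha)$ is not iterable. Fix a $\Pi^1_1$ scale $(\psi_k)_{k<\omega}$ on $H$.

Given $x_g$ and $w$, let $Z_0$ be the set of $(c,u)$ such that $c$ is an admissible code, $N_c\in\mathcal G(X)$, and $H(c,w,u)$. Let $Z_{k+1}$ consist of those members of $Z_k$ for which
\[
\bigl(\,|N_c,\nu_c(k)|,\ \psi_k(c,w,u),\ c(k),\ u(k)\,\bigr)
\]
is lexicographically least. If $Z_0\neq\emptyset$, let $f(x_g,w)(k)$ be the common value of $c(k)$ on $Z_{k+1}$. In all other cases let $f$ take the value $0$. Membership in $Z_k$ is a single lexicographic minimality condition, uniformly in $k$, so $f$ is projective. Note that the definition of $f$ does not require us to know whether $X$ is a level of $K$.

Now let $X=K|\beta$ and $(M,\alpha)$ be as in the claim. By (F3) and Claim \ref{hull}, $Z_0\neq\emptyset$. Choose $(c_k,u_k)\in Z_{k+1}$, and write $N_k,\nu_k$ for $N_{c_k},\nu_{c_k}$. These pairs converge to some $(c,u)$ with $c=f(x_g,w)$. The scale property gives $H(c,w,u)$. It remains to see that $c$ codes a $\beta$-strong premouse.

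Choose $k_0$ so that each $\kappa_j$ is $g(m)$ for some $m$ with $2m\leq k_0$. Compare the $N_k$, $k\geq k_0$, simultaneously. They are equivalent in the mouse order, so we get a common last model $N^*$ and iteration maps $\pi_k\colon N_k\to N^*$. All extenders used have index above $\beta$. By the choice of the sets $Z_k$,
\[
\sigma(m)=\pi_k(\nu_k(m))\qquad(k\geq\max(m,k_0))
\]
does not depend on $k$. In particular, $\pi_k(\kappa_j)$ does not depend on $k$.

Each $\pi_k$ is the identity on $\beta$. To see this, note that by (F5) any critical point below $\beta$ is one of the $\kappa_j$. So if one $\pi_k$ had critical point below $\beta$, then all of them would have the same critical point $\kappa_j$, and the same value there. By Claim \ref{unique} the $E_{\pi_k}$ would all coincide. The first extenders on the main branches would then be pairwise compatible, and hence equal by the initial segment condition. So every tree would use this same extender at the same stage, and there would have been no disagreement at that stage.

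Next, $N^*$ is $\beta$-strong. Take a stack and an embedding witnessing (F3)(b) for $N_{k_0}$, and use the embedding to copy the tree leading to $N^*$. The longer stack and the last copy map witness (F3)(b) for $N^*$.

Finally, $c$ is the complete type of $(\sigma(m))_{m<\omega}$ in $N^*$. By admissibility, the range of $\sigma$ is an elementary substructure of $N^*$, and $\sigma(2m)=g(m)$ for all $m$. So $c$ codes a small premouse which extends $K|\beta$ and embeds into $N^*$ by a map fixing $\beta$ pointwise. This premouse is $\beta$-strong by (F3)(b). \eop

\begin{claim}\label{correct}
Let $\beta\in D$. Let $Q$ be an inner model of {\rm ZFC} which is closed under $f$ and contains a surjection $g\colon\omega\to K|\beta$. Then $K^Q|\beta=K|\beta$.
\end{claim}

\pf We prove the following by induction on the infinite $K$-cardinals $\alpha<\beta$: $\alpha$ is a cardinal of $K^Q$, $K^Q|\alpha=K|\alpha$, and being $\alpha$-strong is absolute between $Q$ and $V$ for premice in $HC^Q$. By (F2) and Shoenfield's theorem, iterability of phalanxes in $HC^Q$ is absolute.

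Assume the first two statements at $\alpha$, and all three below $\alpha$. Let $M\in HC^Q$ be small and extend $K|\alpha$.

Suppose that $M$ is not $\alpha$-strong in $Q$. Applying (F3) in $Q$, we find $N\in HC^Q$ which is $\alpha$-strong in $Q$ and such that $(N,M,\alpha)$ is not iterable. By induction, $N$ is $\gamma$-strong in $V$ for all infinite $K$-cardinals $\gamma<\alpha$. So $M$ is not $\alpha$-strong in $V$, by (F3)(c).

Suppose conversely that $M$ is not $\alpha$-strong in $V$. Claim \ref{select} gives $N\in HC^Q$ which is $\beta$-strong in $V$ and such that $(N,M,\alpha)$ is not iterable. By induction, $N$ is $\gamma$-strong in $Q$ for all infinite $K$-cardinals $\gamma<\alpha$. So $M$ is not $\alpha$-strong in $Q$, by (F3)(c) in $Q$.

This proves the third statement at $\alpha$. The premouse $K|\alpha^{++K}$ belongs to $HC^Q$ and is $\alpha$-strong in $V$, hence in $Q$. So $K|\alpha^{+K}$ is an initial segment of $K^Q|\alpha^{+K^Q}$. Conversely, by (F3) and a hull argument in $Q$, the latter is the union of the $M|\alpha^{+M}$ for those $M\in HC^Q$ which are $\alpha$-strong in $Q$. These $M$ are $\alpha$-strong in $V$, so the two premice are equal. This gives the first two statements at $\alpha^{+K}$. At limit cardinals they are immediate. \eop

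For a projective $A\subseteq HC$ and a real $y$, let $P(A,y)$ be the least inner model having the structure $(L_\Omega[A,y],\in,A\cap L_\Omega[A,y])$ as an element. It satisfies ZFC. By condensation, every subset in $P(A,y)$ of an element of $L_\Omega[A,y]$ lies in $L_\Omega[A,y]$. The structure $L_\Omega[A,y]$ and its canonical wellordering are projective, uniformly in $y$. By $(*)$, each of its elements therefore has only countably many subsets in it. Hence
\begin{itemize}
\item[(3)] $\Omega$ is inaccessible in $P(A,y)$, and $V_\Omega^{P(A,y)}=L_\Omega[A,y]$.
\end{itemize}

\begin{claim}\label{proj}
The set $\{K|\xi:\xi<\Omega\}$ is projective.
\end{claim}

\pf Regard $f$ as a function of one real, and put $A=\{(r,k):f(r)(k)=1\}$. Each $Q_y=P(A,y)$ is closed under $f$. Let $X$ be a countable premouse of height $\xi$. By Claim \ref{correct}, $X=K|\xi$ if and only if, for all $y$ in some Turing cone, $\xi<\omega_1^{Q_y}$ and $X=K^{Q_y}|\xi$. By (F1) and (3), this condition is projective. \eop

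We can now define the counterexample to $(L_{n+3})$. By cutting into blocks, identify $2^\omega$ with $\prod_m\{0,\ldots,2^m-1\}$, carrying the product of the uniform measures. By the Borel--Cantelli lemma, for each $u$ in this space almost every $y$ is \emph{eventually different} from $u$, that is, $y(m)\neq u(m)$ for all large $m$.

Let $g\colon\omega\to X$ be onto a passive premouse of height $\gamma$, and let $B\subseteq\gamma$ be such that $B\cap\delta\in X$ for all $\delta<\gamma$. Define $u^g_B$ as follows. Suppose that $g(m)$ is an ordinal $\delta$, that $l$ is least with $g(l)=B\cap\delta$, and that $g(l+1)$ is a natural number below $2^m$. Then put $u^g_B(m)=g(l+1)$. Otherwise put $u^g_B(m)=0$.

Let $(x,y)\in C$ if and only if the following holds:
\begin{quote}
whenever $x=x_g$ with $g\colon\omega\to X$ as above, $N\in\mathcal S(X)$, and $B\in N$ is a subset of the height of $X$, then $y$ is eventually different from $u^g_B$.
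\end{quote}
By Claim \ref{count}, $C$ is $\Pi^1_{n+3}$. If $X=K|\gamma$ with $\gamma\in D$, then by (2) and (F3) the sets $B$ in question are exactly the members of $\mathcal P(\gamma)\cap K$. There are only countably many of these, so $C_{x_g}$ has measure one.

Assume $(L_{n+3})$, and let $F$ be a projective function witnessing it for $C$. For a nonempty $X\in HC$, a set $\sigma\subseteq X^{<\omega}\times\omega$ and $g\in X^\omega$, let $\sigma^g$ be the characteristic function of $\{k:\exists p\subseteq g\ (p,k)\in\sigma\}$. For $h\in\{f,F\}$, let $A_h$ be the set of all $(X,\sigma,p,k)$ such that $p\in X^{<\omega}$ and
\[
h(\sigma^g)(k)=1\quad\text{for comeager many }g\in X^\omega\text{ extending }p .
\]
The sets $A_h$ are projective. Put $\sigma_h=\{(p,k):(X,\sigma,p,k)\in A_h\}$. By the Baire property,
\begin{itemize}
\item[(4)] $h(\sigma^g)=(\sigma_h)^g$ for comeager many $g\in X^\omega$.
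\end{itemize}

Using Claim \ref{proj}, let $A$ be a projective set combining $A_f$, $A_F$ and a subset of $\Omega$ which codes $K|\Omega$. Put $P=P(A,0)$. Then $K|\Omega\in P$ and $D\in P$. Also $\sigma_f,\sigma_F\in P$ whenever $X,\sigma\in V_\Omega^P$.

Let $\beta\in D$ and $X=K|\beta$. By (3), $P$ contains only countably many dense subsets of $X^{<\omega}$, and only countably many names $\sigma$ as above. So by (4), for comeager many $g\in X^\omega$, $g$ is generic over $P$ and $P[g]$ is closed under $f$. By (F1) and Claim \ref{correct},
\[
K^P|\beta=K^{P[g]}|\beta=K|\beta .
\]
Since $\beta\in D$ was arbitrary, $K^P|\Omega=K|\Omega$.

By (3), we can choose $\gamma\in D$ which in $P$ is a singular cardinal of uncountable cofinality. Weak covering in $P$ gives
\begin{itemize}
\item[(5)] $\gamma^{+K}=\gamma^{+P}$.
\end{itemize}

Put $X=K|\gamma$. There is a name $\sigma\in P$ with $\sigma^g=x_g$ for all surjective $g\in X^\omega$. Let $\dot y\in P$ be the name given by $\sigma_F$. For comeager many $g$, $g$ is generic over $P$ and $\dot y^g=F(x_g)\in C_{x_g}$. Consequently, for every $B\in\mathcal P(\gamma)\cap K$, the poset $X^{<\omega}$ forces over $P$ that $\dot y$ is eventually different from $u^{\dot g}_B$.

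Work in $P$. For each such $B$ choose $p_B\in X^{<\omega}$ and $m_B<\omega$ with
\[
p_B\Vdash\forall m\geq m_B\ \ \dot y(m)\neq u^{\dot g}_B(m).
\]
There are $\gamma$ possible pairs $(p_B,m_B)$, and by (5) there are $\gamma^+$ sets $B$. So there are distinct $B_j$, $j<\omega$, with the same pair $(p,m_0)$. As $\mathrm{cf}(\gamma)>\omega$, there is $\delta<\gamma$ such that the sets $B_j\cap\delta$ are pairwise distinct.

Extend $p$ to a condition $q$ such that $q(m)=\delta$ for some $m\geq m_0$, and such that $q$ decides $\dot y(m)$, say as $k<2^m$. Since $q$ is finite, there is $j$ with $B_j\cap\delta\notin\mathrm{ran}(q)$. Then
\[
q^\frown\langle B_j\cap\delta,\,k\rangle\ \Vdash\ u^{\dot g}_{B_j}(m)=k=\dot y(m).
\]
This contradicts the choice of $(p,m_0)$. Hence $(L_{n+3})$ fails. \eop

\noindent{\sc Proof of Theorem \ref{equi}.}
An inner model with a Woodin cardinal satisfies both (iii) and $(S)$. So for the lower bounds we may assume that there is no such model.

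(b) Under $(R)+(L)$, Theorem \ref{main} gives infinitely many strong cardinals in $K|\omega_1$. The supremum $\lambda$ of the first $\omega$ of them is countable, so $\mathcal P(\lambda)\cap K\subseteq K|\omega_1$. Hence $K$ satisfies $(S)$. The converse follows from Theorem \ref{old}.

(a) Clearly (ii) implies (i). Under (i), $K|\omega_1$ has at least $n$ strong cardinals. If it has only finitely many, then $\omega_1$ is inaccessible in $K$, because Case 1 above cannot occur. If it has infinitely many, take the $(n+1)$st as $\Omega$. Either way $K$ satisfies (iii).

Now assume (iii). A Woodin cardinal yields smaller set models of (iii), so we may assume that there is no inner model with a Woodin cardinal. Strong cardinals remain strong in $K$ \cite{SS}, so we may also assume $V=K$. Take $\Omega$ least as in (iii). Then $K|\Omega$ has exactly $n$ strong cardinals $\kappa_0<\cdots<\kappa_{n-1}$.

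Let $G$ be generic for $\mathrm{Col}(\omega,{<}\Omega)$. By Solovay's theorem, $(R)$ holds in $K[G]$. The proof of Claim \ref{proj} used no uniformization, so $K|\Omega$ is projective in $K[G]$. Let $g\in K[G]$ be generic over $K$ for $\mathrm{Col}(\omega,\kappa_{n-1}^{++})$, and put $N=(K|\Omega)[g]$. Then $N$ and its canonical wellordering are projective in $K[G]$.

We use a theorem of Woodin (\cite[\S4]{St09}; see also \cite[\S3]{Wi}). It says that $N$ satisfies two-step $\Sigma^1_{n+3}$ generic absoluteness. It also says that for each $\Pi^1_{n+2}$ formula $\varphi$ and each $\xi<\Omega$ there are trees $T_\xi,S_\xi\in N$ which project to the sets defined by $\varphi$ and by $\neg\varphi$ in every extension of $N$ by a poset of size at most $\xi$.

The reals of $K[G]$ are the union of a chain of such extensions, so each model in the chain is correct about $\varphi$. Let $A$ be the set defined in $K[G]$ by $\varphi(x,y)$. For $\xi,\xi'<\Omega$, the projections of $T_\xi$ and $S_{\xi'}$ are disjoint in $N$, and hence in $K[G]$. It follows that $A=\bigcup_{\xi<\Omega}p[T_\xi]$.

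Given $x$ with $A_x\neq\emptyset$, take the first tree $T\in N$ such that $p[T]\subseteq A$ and $p[T]_x\neq\emptyset$. Let $F(x)$ be the real given by the leftmost branch of $T$ over $x$. Then $F$ is projective and uniformizes $A$. Real parameters can be absorbed into $x$, so $(U_{n+2})$ holds in $K[G]$. \eop

Two further weakenings follow from the proof of Theorem \ref{main}. First, measurability can be replaced by any hypothesis which gives $(*)$ in the presence of the Baire property, for example the perfect set property for projective sets.

Second, in the last sentence of Theorem \ref{main}, and hence in Theorem \ref{equi}(b), $(L)$ can be replaced by the projective Lusin--Novikov property. This says that for every projective set with countable sections there is a projective function which enumerates each nonempty section. Indeed, by Claim \ref{proj} the pairs $(x_g,u^g_B)$, where $g\colon\omega\to K|\gamma$ is onto, $\gamma\in D$ and $B\in\mathcal P(\gamma)\cap K$, form such a set. If $u_0,u_1,\ldots$ enumerates its section at $x$, let $F(x)(m)$ be the least number different from all $u_j(m)$ with $j<m$. The rest of the proof is unchanged.

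We do not know whether $(*)$ or the Baire property can be omitted altogether, or whether ``measure one'' can be replaced by ``comeager''. Our argument does not settle the variants of Woodin's question in which the uniformizations are required to be lightface, or to preserve $\Pi^1_{2n+1}$; see \cite[\S9]{Sch02} and \cite{HM}.

\end{document}
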